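\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathsf T}
\newcommand{\q}{{/\!/}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Frob}{\mathrm{Frob}}
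\newcommand{\Sc}{\mathbf{Sc}}

\begin{document}
\title{Correcting cocharacters for every Bernstein component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aubert, Baum and Plymen identified the parameters in a principal series component of a split $p$-adic group with connected centre with an extended quotient $T\q W$. We extend this to every Bernstein component of every connected reductive $p$-adic group, for enhanced Langlands parameters and for irreducible representations. The model is an open subvariety of $T\q W$ cut out by a $2$-cocycle, and each of its irreducible components carries a single correcting cocharacter. For parameters the cocharacters are algebraic. For representations they are real, and they can be taken algebraic exactly when a rank one condition, implied by a conjecture of Lusztig, holds.

Two examples disprove parts of the geometric conjecture of Aubert, Baum, Plymen and Solleveld. The cocycle cannot be omitted, even for split groups. The bijection cannot be made continuous, even in the principal series.
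\end{abstract}

\section{Introduction}

A Bernstein component of a reductive $p$-adic group comes with a complex torus $T$ and a finite group $W$, and so does a Bernstein component of enhanced Langlands parameters. We show that each of these components is modelled by an open subvariety $(T\q W)^\natural$ of the extended quotient of the first kind. No hypothesis is made on the group, the component or the local field.

Our starting point is \cite[Theorem 4.1]{ABP}. There the group is split with connected centre, the residual characteristic is restricted, and the component lies in the principal series. The bijection with $T\q W$ comes from an arbitrary matching of the conjugacy classes of each isotropy group with its irreducible characters. It therefore does not control how the parameter varies along a component of $T\q W$.

Theorems \ref{thm:par} and \ref{thm:rep} remove the hypotheses and supply this control. \emph{Along an irreducible component of $(T\q W)^\natural$, the restriction of the Langlands parameter to $\SL(2,\C)$ is constant. Likewise, the cuspidal support of the representation attached to $[t,w]$ is the translate of $t$ by one fixed correcting cocharacter, evaluated at $\sqrt q$.}

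In \S5 we interpolate between the projection $T\q W\to T/W$ and the cuspidal support map. We also determine when the cocharacters of Theorem \ref{thm:rep}, which a priori have real exponents, can be taken algebraic. The criterion involves only reducibility points in rank one. It is known to hold for tame groups when $p$ does not divide the order of the Weyl group. We do not prove it in general.

In \S6 we show that two further assertions of the conjecture stated in \cite{ABPS1} are false. The first is that the whole of $T\q W$ serves as the model when the group is quasi-split; see also the expectation following \cite[Conjecture 2]{ABPS4}. We give a split counterexample. The second is that the bijection is continuous for the Jacobson topology. We give a counterexample in the principal series of a split group, over every local field.

\medskip

Correcting cocharacters were introduced in \cite{ABP0}. They were obtained for the principal series of split groups, under restrictions on $p$, in \cite{ABPS2,ABPS3}. Extended affine Hecke algebras without a cocycle are treated in \cite[Theorem 5.4.2]{S2}. For arbitrary components, bijections with twisted extended quotients of the \emph{second} kind are due to Aubert, Moussaoui and Solleveld for parameters \cite{AMS1}, and to Solleveld for representations \cite{S3}. We rely on the reductions to graded Hecke algebras in \cite{AMS2,AMS3,S3}. A linear counterpart of the correction appears in Solleveld's description of the action of the Bernstein centre on Hochschild homology \cite{S4}. Local shifts for tame blocks appear in \cite{Mi}.

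The new step is a labelling of elliptic elements which depends only on a root system with parameters, and which counts tempered modules in the presence of any finite group of symmetries and any cocycle. The reduction to elliptic elements follows an idea familiar from \cite{Re,CH}. Our bijections depend on choices, and we do not claim that they compose to a local Langlands correspondence.

\section{Extended quotients}

Let $\sT$ be a complex torus, let $T$ be a principal homogeneous space for $\sT$, and let $W$ be a finite group acting compatibly on both. Put $\fa=X_*(\sT)\otimes\R$. We write $e^\nu\in\sT$ for the exponential of $\nu\in\fa\otimes\C$, and $s^\nu=e^{\nu\log s}$ for $s>0$. The extended quotient is
\[
T\q W=\{(t,w)\in T\times W: wt=t\}/W,\qquad g(t,w)=(gt,gwg^{-1}).
\]
The class of $(t,w)$ is denoted by $[t,w]$, and the isotropy group of $t$ by $W_t$.

A \emph{sector} is a pair $c=(C,w)$, where $C$ is a connected component of $T^w$. Thus $C$ is an orbit of the torus $\exp(\fa^w\otimes\C)$. The irreducible components of $T\q W$ are the images of the sectors.

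\begin{defn}
A \emph{twisting} is a family of classes $\natural_t\in H^2(W_t,\C^\times)$, compatible with conjugation by $W$, such that for commuting $w,w'\in W$ the number
\begin{equation}\label{eq:comm}
\natural_t(w,w')\,\natural_t(w',w)^{-1}
\end{equation}
is a locally constant function of $t\in T^w\cap T^{w'}$. An element $w\in W_t$ is \emph{regular} if \eqref{eq:comm} equals $1$ for all $w'\in W_t$ which commute with $w$. We put
\[
(T\q W)^\natural=\{[t,w] : w\text{ is regular in }W_t\}.
\]
\end{defn}

The irregular pairs $(t,w)$ form a union of connected components of the finitely many varieties $(T^w\cap T^{w'})\times\{w\}$. Hence $(T\q W)^\natural$ is open in $T\q W$. It contains $T/W$, it is unchanged when $\natural$ is inverted, and it equals $T\q W$ when $\natural$ is trivial. By Schur's theorem, the regular classes of $W_t$ are as numerous as the simple $\C[W_t,\natural_t]$-modules. So $(T\q W)^\natural$ is the geometric counterpart of the twisted extended quotient of the second kind.

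\section{The parameters and the Hecke algebras}

This section records the results that we quote. Let $F$ be a non-archimedean local field, with ring of integers $\fo$, Weil group $\cW_F$ and residue field of order $q$. Let $\cG$ be the group of $F$-points of a connected reductive $F$-group, and let $G$ be its complex dual group.

\subsection*{Graded Hecke algebras}

A \emph{Hecke datum} $(\fa,R,k,\Gamma,\natural)$ consists of the following.
\begin{itemize}
\item A real vector space $\fa$, and a reduced root system $R\subset\fa^*$ with base $\Delta$. The coroots span a subspace $\fa_R$ of $\fa$.
\item A finite group $\Gamma$, acting linearly but perhaps not faithfully on $\fa$ and preserving $\Delta$ and the coroots. We put $W=W(R)\rtimes\Gamma$.
\item A $W$-invariant function $k\colon R\to\R$.
\item A $2$-cocycle $\natural$ of $\Gamma$, which we inflate to $W$.
\end{itemize}
The algebra $\bH^\circ=\bH^\circ(\fa,R,k)$ is $S(\fa^*_\C)\otimes\C[W(R)]$, with the relations
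\[
xs_\alpha-s_\alpha s_\alpha(x)=k(\alpha)\langle x,\alpha^\vee\rangle\qquad(x\in\fa^*,\ \alpha\in\Delta).
\]
We put $\bH=\bH^\circ\rtimes\C[\Gamma,\natural]$. All modules are finite dimensional. A module is \emph{real} if its weights lie in $\fa$. It is \emph{real tempered} if they lie in the cone $-\sum_{\alpha\in\Delta}\R_{\ge0}\,\alpha^\vee$. The weights of a simple module lie in one $W$-orbit, its central character.

Let $\Temp(\bH)$ be the set of simple real tempered modules, and let $\Temp(\bH)_a$ consist of those with central character $Wa$. Restriction of polynomials to $\fa_R$ identifies $\Temp(\bH^\circ)$ with $\Temp(\bH^\circ(\fa_R,R,k))$.

For $\nu\in\fa$ let $R_\nu$ be the set of roots vanishing on $\nu$. If $\nu$ is dominant then $W_\nu=W(R_\nu)\rtimes\Gamma_\nu$, and there are corresponding subalgebras $\bH_\nu^\circ\subset\bH^\circ$ and $\bH_\nu\subset\bH$.

\begin{enumerate}
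\item[(H1)] (Evens \cite{Ev}.) Let $\nu$ be dominant and $U\in\Temp(\bH^\circ_\nu)$. Shift the weights of $U$ by $\nu$ and induce to $\bH^\circ$. The result has a unique simple quotient $L(\nu,U)$. Every simple real $\bH^\circ$-module arises from exactly one pair $(\nu,U)$.
\item[(H2)] (Solleveld \cite[Theorem 6.5]{S1}.) Suppose that $\natural$ is trivial and that $\Gamma$ acts faithfully. The characters of $W$ afforded by the members of $\Temp(\bH)$ form a basis of the class functions on $W$.
\end{enumerate}

\subsection*{Enhanced parameters}

Let $\Phi_e^{\fs}$ be a Bernstein component of enhanced Langlands parameters for $\cG$ \cite[\S8]{AMS1}. It determines a Levi subgroup $L\rtimes\cW_F$ of the $L$-group, a set $T$ of cuspidal enhanced parameters for that Levi subgroup, and a finite group $W$. The torus $Z=Z(L)^{\cW_F,\circ}$ acts transitively on $T$ by unramified twists, with finite kernel. So we are in the setting of \S2, with $\fa\subset\operatorname{Lie}Z$.

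Choose a representative of $t\in T$. Let $\varphi_t$ and $\gamma_0$ be its restrictions to $\cW_F$ and to $\SL(2,\C)$, and let $\epsilon$ be its enhancement. For $z\in Z$ we represent $zt$ by multiplying $\varphi_t(\Frob)$ by $z$ and leaving the other data unchanged.

Let $G_t\subset G_{\rm sc}$ be the inverse image of the image of $Z_G(\varphi_t)$ in $G_{\rm ad}$. Let $M_t$ be the centralizer of $Z$ in $G_t$. Let $N_t$ be the group of elements of $G_t$ which normalize $M_t$ and preserve the $M_t$-class of $(\gamma_0,\epsilon)$. We write $T_s=\operatorname{diag}(s,s^{-1})$. For a homomorphism $\gamma$ defined on $\SL(2,\C)$, we put $H_\gamma=d\gamma(\operatorname{diag}(1,-1))$.

\begin{enumerate}
\item[(P1)] (\cite[\S\S5, 8, 9]{AMS1}.) Let $\cP_t$ be the set of $G_t$-classes of pairs $(\gamma,\rho)$ with cuspidal quasi-support $(M_t,\gamma_0,\epsilon)$, where $\gamma\colon\SL(2,\C)\to G_t$ and $\rho\in\Irr\pi_0(Z_{G_t}(\gamma))$. Then $\Phi_e^\fs$ is the disjoint union of the $\cP_t$, for $t\in T/W$. The Langlands parameter of $(\gamma,\rho)$ is $(x,Y)\mapsto\varphi_t(x)\gamma(Y)$. Moreover $N_t/M_t=W_t$.
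\item[(P2)] (\cite[\S4]{AMS2}, \cite[\S1]{AMS3}.) There is a Hecke datum $(\fa,R_t,k_t,\Gamma_t,\natural_t)$ with group $W_t$. Here $R_t$ consists of the indivisible roots of $Z$ in $\operatorname{Lie}G_t$. The number $k_t(\alpha)$ is determined by the action of $\gamma_0$ on the root spaces of $\alpha$ and $2\alpha$. Up to inversion, $\natural_t$ is the obstruction to extending the equivariant local system $\epsilon$ from $M_t$ to $N_t$.
\item[(P3)] (Same references.) Let $\bH_t$ be the algebra of this datum, with Lusztig's variable $\mathbf r$ specialized to $1$. There is a bijection $\cP_t\to\Temp(\bH_t)$. If $(\gamma,\rho)$ maps into $\Temp(\bH_t)_a$, then $H_{\gamma_0}+a$ is $G_t$-conjugate to $H_\gamma$. This holds with any complex reductive group and any cuspidal quasi-support in place of $G_t$ and $(M_t,\gamma_0,\epsilon)$.
\end{enumerate}

The classes $\natural_t$ form a twisting. Indeed, let $w,w'\in W_t$, and let $z$ lie in the identity component of $Z^w\cap Z^{w'}$. The inverse image of $\langle w,w'\rangle$ in $N_t$ centralizes $z$. It therefore equals the inverse image in $N_{zt}$, and \eqref{eq:comm} has the same value at $t$ and at $zt$.

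\subsection*{Representations}

Let $\fs=[\cM,\sigma]_\cG$ be an inertial class, and let $\Irr(\cG)^\fs$ be its Bernstein component. Now $T$ is the set of unramified twists of $\sigma$, the torus $\sT$ is $X_{\rm nr}(\cM)/X_{\rm nr}(\cM,\sigma)$, and $W$ is the stabilizer of $T$ in $N_\cG(\cM)/\cM$. Let $\Sc\colon\Irr(\cG)^\fs\to T/W$ be the cuspidal support map. Each $t\in T$ is uniquely of the form $e^\nu u$, with $u$ unitary and $\nu\in\fa$. The following facts are from \cite[\S3 and Theorems A, B, C]{S3}.

\begin{enumerate}
\item[(R1)] There is a $W$-stable root system $\Sigma\subset X^*(\sT)$. Each $\alpha\in\Sigma$ has a Harish-Chandra function $m_\alpha$ on $T$, which is invariant under $(\ker\alpha)^\circ$, and these functions are $W$-equivariant. For unitary $u$ put $R_u=\{\alpha\in\Sigma:m_\alpha(u)=0\}$. For $\alpha\in R_u$, the poles of $\nu\mapsto m_\alpha(e^\nu u)$ on $\fa$ are given by $\alpha(\nu)=\pm k_u(\alpha)$, with $k_u(\alpha)>0$. We have $W_u=W(R_u)\rtimes\Gamma_u$.
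\item[(R2)] An extension $\widetilde W$ of $W$ by $X_{\rm nr}(\cM,\sigma)$ acts on $X_{\rm nr}(\cM)$ and carries a $2$-cocycle. The isotropy group of a point above $t$ is isomorphic to $W_t$, so we get a class $\natural_t$ by restriction. For unitary $u$, the class $\natural_u$ is inflated from $\Gamma_u$.
\item[(R3)] Let $\bH_u$ be the algebra of $(\fa,R_u,k_u,\Gamma_u,\natural_u)$. The irreducible representations with cuspidal support in $We^{\fa}u$ correspond bijectively to the simple real $\bH_u$-modules. The support $We^au$ corresponds to the central character $W_ua$, and tempered representations correspond to real tempered modules.
\end{enumerate}

The $\natural_t$ come from one cocycle on a finite group, so they form a twisting. For the same reason, $\natural_{e^\nu u}$ is the restriction of $\natural_u$. Passing between left and right modules inverts the cocycles, which does not affect $(T\q W)^\natural$.

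\section{Main result}

\begin{thm}\label{thm:par}
For every Bernstein component of enhanced parameters there is a bijection
\[
\mu\colon(T\q W)^\natural\longrightarrow\Phi_e^\fs
\]
with the following property. Let $c=(C,w)$ be a sector, and fix a representative of a point $t_0\in C$. There is a homomorphism $\gamma_c\colon\SL(2,\C)\to G$, commuting with $\varphi_{t_0}(\cW_F)$ and with $(Z^w)^\circ$, such that:
\begin{enumerate}
\item[\rm(1)] for all $t=zt_0$ with $z\in(Z^w)^\circ$ and $w$ regular in $W_t$, the Langlands parameter of $\mu[t,w]$ is $(x,Y)\mapsto\varphi_t(x)\gamma_c(Y)$;
\item[\rm(2)] $h_c(s)=\gamma_c(T_s)\gamma_0(T_s)^{-1}$ is an algebraic cocharacter of $Z$, trivial if $w=1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rep}
For every inertial class $\fs$ there are a bijection
\[
\mu\colon(T\q W)^\natural\longrightarrow\Irr(\cG)^\fs
\]
and a vector $h_c\in X_*(\sT)\otimes\R$ for each sector $c=(C,w)$, equal to zero if $w=1$, such that:
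\begin{enumerate}
\item[\rm(1)] $\mu[t,w]$ is tempered if and only if $t$ is unitary;
\item[\rm(2)] $\Sc(\mu[t,w])=W\cdot(\sqrt q)^{h_c}\,t$ for all $t\in C$ with $w$ regular in $W_t$.
\end{enumerate}
\end{thm}

Both proofs rest on the six lemmas below, in which $W$ is the group of a Hecke datum. Lemmas \ref{lem:basis} and \ref{lem:ind} grade the class functions by central character. Lemmas \ref{lem:fix} and \ref{lem:label} attach a central character to each elliptic element, in a way that respects all symmetries. Lemma \ref{lem:count} shows that these labels count tempered modules, and Lemma \ref{lem:Langlands} passes to all real modules. The labels will be constant along sectors, because they involve only the roots which vanish on the sector.

\medskip

Let $\Aut(R,k)\subset\GL(\fa_R)$ be the group of automorphisms of $R$ preserving $k$. A coset $Y$ of $W(R)$ in this group contains a unique element $r$ which preserves $\Delta$. Let $\cC(Y)$ be the space of functions on $Y$ that are invariant under conjugation by $W(R)$. Since $r(vr)r^{-1}=v^{-1}(vr)v$, they are also invariant under $r$.

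If $V\in\Temp(\bH^\circ)$ is $r$-stable, choose $A_V\in\GL(V)$ with $A_Vb=r(b)A_V$ for all $b\in\bH^\circ(\fa_R,R,k)$, and put
\[
\chi_V(vr)=\tr(vA_V\mid V)\qquad(v\in W(R)).
\]
For $a\in\fa_R/W(R)$, let $\cC(Y)_a\subset\cC(Y)$ be the span of those $\chi_V$ for which $V$ has central character $a$. Any two bases of $R$ are conjugate under $W(R)$, which acts trivially on $\cC(Y)$ and on $\fa_R/W(R)$. So $\cC(Y)_a$ is independent of $\Delta$, and it is respected by isomorphisms of triples $(R,k,Y)$.

\begin{lem}\label{lem:basis}
{\rm(1)} The $\chi_V$ form a basis of $\cC(Y)$. In particular $\cC(Y)=\bigoplus_a\cC(Y)_a$.

{\rm(2)} For any Hecke datum with trivial cocycle, the characters of $W$ afforded by the members of $\Temp(\bH)$ are linearly independent.
\end{lem}

\begin{proof}
(1) Let $r$ have order $n$, and scale each $A_V$ so that $A_V^n=1$. By Clifford theory, a member of $\Temp(\bH^\circ\rtimes\langle r\rangle)$ either has character zero on $Y$, or is an extension $V_\xi$ of an $r$-stable $V$, on which $r$ acts as $\xi A_V$ with $\xi^n=1$. An element of $\cC(Y)$, extended by zero, is a class function on $W(R)\rtimes\langle r\rangle$. So the $\chi_V$ span $\cC(Y)$, by (H2). The extension by zero of $\chi_V$ is
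\begin{equation}\label{eq:proj}
\frac1n\sum_{\xi^n=1}\xi^{-1}\tr(\,\cdot\mid V_\xi),
\end{equation}
so (H2) also gives linear independence.

(2) Let $\theta$ be a linear combination of the traces of members of $\Temp(\bH)$, and suppose that $\theta$ vanishes on $W$. Fix $g\in\Gamma$. Simple $\bH$-modules are semisimple over $\bH^\circ$, and only the $g$-stable isotypic components contribute to the trace of $bg$, for $b\in\bH^\circ$. Hence $b\mapsto\theta(bg)$ is a linear combination of the functionals $b\mapsto\tr(bA_V)$, formed with the image $r$ of $g$ in $\Aut(R,k)$. It vanishes on $W(R)$, so it is zero by (1). Thus $\theta$ vanishes on $\bH$. The traces of inequivalent simple modules are independent, so all coefficients of $\theta$ are zero.
\end{proof}

\begin{lem}\label{lem:ind}
Suppose that $\natural$ is trivial. Let $w\in W$ fix $\nu\in\fa$, let $\bar w$ be its restriction to $\fa_{R_\nu}$, and let $f\in\cC(W(R_\nu)\bar w)_a$. Define $\dot f$ on $W$ by $\dot f(vw)=f(v\bar w)$ for $v\in W(R_\nu)$, and $\dot f=0$ elsewhere. Then
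\[
\Ind f\colon x\mapsto\sum_{g\in W}\dot f(g^{-1}xg)
\]
is a linear combination of characters of members of $\Temp(\bH)_a$.
\end{lem}

\begin{proof}
After conjugating, we may assume that $\nu$ is dominant. Then $w\in W(R_\nu)g_0$ with $g_0\in\Gamma_\nu$. We may also assume that $f=\chi_V$. Formula \eqref{eq:proj}, with $n$ the order of $g_0$, expresses $\dot f$ on $W(R_\nu)\rtimes\langle g_0\rangle$ in terms of the extensions $V_\xi$ of $V$ to $\bH_\nu^\circ\rtimes\langle g_0\rangle$. Therefore $\Ind f$ is a combination of the characters of the $\bH$-modules induced from the $V_\xi$.

The weights of such an induced module have the form $g\lambda$, where $\lambda$ is a weight of $V$ and $g\in W$ sends the simple roots of $R_\nu$ to positive roots. These weights lie in $Wa$ and in the negative cone. So all composition factors belong to $\Temp(\bH)_a$.
\end{proof}

An element of $\Aut(R,k)$ is \emph{elliptic} if it fixes no nonzero vector of $\fa_R$. A coset $Y=W(R)r$ is \emph{indecomposable} if $R$ is nonempty and $r$ permutes its irreducible components transitively.

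\begin{lem}\label{lem:fix}
Let $Y$ be indecomposable, and let $N$ be its stabilizer in $\Aut(R,k)$ under conjugation. Then $N$ preserves each $W(R)$-class of elliptic elements of $Y$.
\end{lem}

\begin{proof}
It suffices to treat a diagram automorphism $d$ which commutes with $r$. Let $R_1,\dots,R_m$ be the components of $R$. Since $r$ preserves every class in $Y$, we may multiply $d$ by a power of $r$ and assume that $dR_1=R_1$. The map $w\mapsto w^m|_{R_1}$ induces a $d$-equivariant bijection from the classes in $Y$ to the classes in $W(R_1)r^m$, and it respects ellipticity. So we may assume that $R$ is irreducible.

The group of diagram automorphisms is then trivial, $\Z/2\Z$ or $S_3$. If $r\ne1$, its centralizer is $\langle r\rangle$, and we are done. Let $r=1$. In types $A_n$ and $E_6$ the nontrivial diagram automorphism is $-w_0$, which induces an inner automorphism of $W(R)$. In type $D_n$ an elliptic element has only negative cycles, and its class is determined by their lengths $n_i$ \cite[\S3.4]{GP}. These lengths are determined by the characteristic polynomial $\prod(x^{n_i}+1)$, which $d$ preserves.
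\end{proof}

\begin{lem}\label{lem:label}
To every triple $(R,k,w)$, with $w\in\Aut(R,k)$ elliptic, one can attach an orbit $a(w)\in\fa_R/W(R)$ and a function $f_w\in\cC(W(R)w)_{a(w)}$ in such a way that:
\begin{enumerate}
\item[\rm(1)] $a(w)$ and $f_w$ are respected by all isomorphisms of triples;
\item[\rm(2)] as $w$ runs over representatives of the elliptic classes in a coset $Y$, the restrictions of the $f_w$ to the elliptic elements of $Y$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cC'\subset\cC(Y)$ be the space of functions which vanish on the elliptic elements. We claim that
\begin{equation}\label{eq:graded}
\cC'=\bigoplus_a\,\cC'\cap\cC(Y)_a .
\end{equation}
Let $w\in Y$ fix a vector $\nu\ne0$ of $\fa_R$. By Lemma \ref{lem:basis}, the indicator function of the $W(R_\nu)$-class of $\bar w$ is a sum of functions $f_a\in\cC(W(R_\nu)\bar w)_a$. Apply Lemma \ref{lem:ind} with $\Gamma=\langle r\rangle$. Each $\Ind f_a$ is supported on non-elliptic elements of $Y$, since all elements of $W(R_\nu)w$ fix $\nu$. It also lies in $\cC(Y)_a$. Indeed, only $r$-stable $\bH^\circ$-constituents contribute to a character on $Y$, and an $r$-stable orbit of the form $r^jW(R)a$ equals $W(R)a$. The sum of the $\Ind f_a$ is a positive multiple of the indicator function of the class of $w$. These indicator functions span $\cC'$, which proves \eqref{eq:graded}.

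Thus the space $\overline\cC=\cC(Y)/\cC'$ of functions on the elliptic classes is the direct sum of the images $\overline\cC_a$ of the $\cC(Y)_a$.

Suppose that $Y$ is indecomposable. By Lemma \ref{lem:fix}, $N$ acts trivially on $\overline\cC$. It also maps $\overline\cC_a$ to $\overline\cC_{na}$, for $n\in N$. So $N$ fixes every $a$ with $\overline\cC_a\ne0$. Choose a basis of each $\overline\cC_a$, lift it to $\cC(Y)_a$, and average the lifts over $N$. We obtain as many $N$-invariant functions as there are elliptic classes. Match the functions with the classes in any way. This defines $f_w$ and $a(w)$ for the coset $Y$.

Make this choice for one triple $(R,k,Y)$ in each isomorphism class of indecomposable triples, and transport it to the others. Two isomorphisms differ by an element of $N$, which fixes the elliptic classes and their labels. So the transport is well defined, and (1) and (2) hold for indecomposable cosets.

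In general $R$ is uniquely a product of $w$-stable systems $R_i$ on which the coset is indecomposable. The algebra is the tensor product of the algebras of the $R_i$. The element $w=(w_i)$ is elliptic if and only if each $w_i$ is. Put $f_w=\bigotimes f_{w_i}$ and $a(w)=\sum a(w_i)$. For $R=\emptyset$ put $f_w=1$ and $a(w)=0$. Properties (1) and (2) are inherited from the factors.
\end{proof}

We fix such a labelling once and for all. For a Hecke datum and $w\in W$, put
\[
R_w=\{\alpha\in R:\alpha(\fa^w)=0\}.
\]
The restriction $\bar w$ of $w$ to $\fa_{R_w}$ is elliptic. We write $a(w)$ and $f_w$ for the labels of $(R_w,k,\bar w)$. Then $a(gwg^{-1})=g\,a(w)$ for $g\in W$. Since $f_w\neq0$, the orbit $a(w)$ is the central character of a member of $\Temp(\bH^\circ(\fa,R_w,k))$. Note that $R_w=R_\nu$ for generic $\nu\in\fa^w$.

\begin{lem}\label{lem:count}
For any Hecke datum and any $a\in\fa$, the cardinality of $\Temp(\bH)_a$ equals the number of $\natural$-regular conjugacy classes $[w]$ of $W$ with $a(w)\subset Wa$.
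\end{lem}

\begin{proof}
Suppose first that $\natural$ is trivial. For $w\in W$, form $\dot f_w$ as in Lemma \ref{lem:ind}; it is supported on $W(R_w)w$. It depends only on the $W(R_w)$-conjugacy class of $w$, which we call the \emph{small class} of $w$. The small classes partition $W$, because $W(R_w)$ fixes $\fa^w$ pointwise.

We claim that the $\dot f_w$, one for each small class, are linearly independent. In a nontrivial relation, choose $w$ with nonzero coefficient and with $\dim\fa^w$ minimal. Put
\[
E=\{x\in W(R_w)w:\fa^x=\fa^w\}.
\]
The group $W(R_w)$ acts trivially on $\fa/\fa_{R_w}$. Hence restriction to $\fa_{R_w}$ identifies $E$ with the set of elliptic elements of $W(R_w)\bar w$.

Suppose that $w'$ occurs in the relation and that $\dot f_{w'}(x)\ne0$ for some $x\in E$. Then $x\in W(R_{w'})w'$, so $\fa^{w'}\subset\fa^x=\fa^w$. By minimality these spaces are equal. Thus $R_{w'}=R_w$ and $w'\in E$. The restriction of the relation to $E$ now contradicts Lemma \ref{lem:label}(2), and the claim follows.

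By Lemma \ref{lem:label}(1), conjugation by $g\in W$ takes $\dot f_w$ to $\dot f_{gwg^{-1}}$. So the orbit sums $\Ind f_w$, one for each conjugacy class of $W$, are linearly independent. They therefore form a basis of the class functions.

Let $\cC(W)_a$ be the span of the characters of the members of $\Temp(\bH)_a$. By Lemma \ref{lem:basis}(2), these characters form a basis of $\cC(W)_a$, and the sum of the $\cC(W)_a$ over $a\in\fa/W$ is direct. By Lemma \ref{lem:ind}, $\Ind f_w\in\cC(W)_{a(w)}$. It follows that
\begin{equation}\label{eq:basis}
\{\Ind f_w: a(w)\subset Wa\}\quad\text{is a basis of }\cC(W)_a ,
\end{equation}
where $w$ runs over representatives of the conjugacy classes.

Now let $\natural$ be arbitrary. We may assume that it takes values in a finite group $D\subset\C^\times$. It defines a central extension $\Gamma'$ of $\Gamma$ by $D$. The $\bH$-modules are the $\bH^\circ\rtimes\Gamma'$-modules on which $D$ acts by its tautological character $\zeta$. Apply \eqref{eq:basis} to $W'=W(R)\rtimes\Gamma'$.

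The group $D$ acts on $\cC(W')_a$ by translation, and $|\Temp(\bH)_a|$ is the multiplicity of $\zeta^{-1}$ in this representation. Since $D$ acts trivially on $\fa$, translation by $d\in D$ takes $\Ind f_w$ to $\Ind f_{dw}$. So $D$ permutes the basis \eqref{eq:basis}. The character $\zeta^{-1}$ is faithful, so its multiplicity is the number of free orbits. Finally, $D$ acts freely on the classes of $W'$ above a class $[w]$ of $W$ precisely when a lift of $w$ commutes with the lifts of all elements centralizing $w$. This is the condition that $w$ be regular.
\end{proof}

\begin{lem}\label{lem:Langlands}
Let $\nu$ run over dominant representatives of $\fa/W$. There is a bijection from $\bigsqcup_\nu\Temp(\bH_\nu)$ to the set of simple real $\bH$-modules. It sends $\Temp(\bH_\nu)_a$ to modules with central character $W(\nu+a)$, and the real tempered modules are those with $\nu=0$.
\end{lem}

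\begin{proof}
The bijection in (H1) is $\Gamma$-equivariant. So $L(\nu,U)$ has stabilizer $\Gamma_{\nu,U}$, the stabilizer of $U$ in $\Gamma_\nu$. Choose intertwiners $A_g$ on $U$, for $g\in\Gamma_{\nu,U}$. The operators $b\otimes x\mapsto g(b)\otimes A_gx$ on the induced module preserve its unique maximal submodule. They give intertwiners on $L(\nu,U)$ with the same cocycle as the $A_g$.

By Clifford theory \cite[Appendix]{RR}, the simple $\bH$-modules above $L(\nu,U)$ and the simple $\bH_\nu$-modules above $U$ are therefore parametrized by the simple modules of one and the same twisted group algebra of $\Gamma_{\nu,U}$. This gives the bijection. The other assertions follow from (H1), since $L(0,U)=U$.
\end{proof}

We return to the notation of \S2.

\begin{proof}[Proof of Theorem \ref{thm:par}]
Let $c=(C,w)$ be a sector, and put $S=(Z^w)^\circ$. For $t=zt_0$ with $z\in S$, the centralizer of $S$ in $G_t$ equals its centralizer in $G_{t_0}$. Let $J$ be the identity component of this group. By (P2), the system $(R_t)_w$ and its parameters are those attached to $J$, with Levi subgroup $M_t^\circ$ and a cuspidal constituent of $\epsilon$. So the label $a(w)$, computed in $\bH_t$, is the same for all $t\in C$. Choose a vector $a_c$ in this orbit.

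By (P3) for $J$, there is $\gamma_c\colon\SL(2,\C)\to J$ with
\begin{equation}\label{eq:H}
H_{\gamma_c}=H_{\gamma_0}+a_c.
\end{equation}
The two summands commute. Hence $h_c$ is an algebraic cocharacter with differential $a_c\in\operatorname{Lie}Z$. If $w=1$ then $a_c=0$. This proves (2).

For one $t$ in each $W$-orbit, Lemma \ref{lem:count} and (P3) give a bijection from the regular classes of $W_t$ onto $\cP_t$, under which $[w]$ corresponds to a module with central character $W_t\,a(w)$. By (P1), these maps combine to a bijection $\mu$.

Let $\mu[t,w]=(\gamma,\rho)$, with $t$ one of the chosen points. By (P3) and \eqref{eq:H}, the elements $H_\gamma$ and $H_{\gamma_c}$ are conjugate in $G_t$. By Mal'cev's theorem on $\mathfrak{sl}_2$-triples, $\gamma$ and $\gamma_c$ are conjugate in $G_t$. This proves (1) at $t$.

For $g\in W$, some representative of $g$ in $G$ conjugates the data of $t$ to those of $gt$. It respects the labels, by Lemma \ref{lem:label}(1). So the same argument proves (1) at $gt$.
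\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $c=(C,w)$ be a sector. The unitary parts $u$ of the points of $C$ lie in $C$. If $\alpha\in\Sigma$ vanishes on $\fa^w$, then $m_\alpha$ is invariant under $\exp(\fa^w\otimes\C)$, by (R1). Hence $(R_u)_w$, and the restriction of $k_u$ to it, do not depend on the unitary point $u\in C$. Neither does the label $a(w)$ computed in $\bH_u$. Choose $a_c$ in this orbit, and put
\[
h_c=\frac{2}{\log q}\,a_c,\qquad\text{so that}\quad(\sqrt q)^{h_c}=e^{a_c}.
\]

Fix one unitary $u$ in each $W$-orbit. The points of $(T\q W)^\natural$ above $We^\fa u$ correspond to the pairs $(\nu,[w])$, where $\nu$ is a dominant representative of an element of $\fa/W_u$ and $[w]$ is a regular class of $(W_u)_\nu$. For such $w$ we have $(R_u)_w\subset(R_u)_\nu$. So $w$ has the same label in $\bH_u$ and in $(\bH_u)_\nu$.

Lemma \ref{lem:count}, applied to $(\bH_u)_\nu$, gives a bijection from the regular classes $[w]$ onto $\Temp((\bH_u)_\nu)$ which matches labels with central characters. Compose it with the bijections of Lemma \ref{lem:Langlands} and (R3). We obtain a bijection $\mu$ such that $\mu[e^\nu u,w]$ has cuspidal support $We^{\nu+a_c}u$, and is tempered if and only if $\nu=0$.

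It remains to see that $We^{a_c}t$ depends only on the point $[t,w]$. The labels are $W$-equivariant, so $ga_c$ and $a_{gc}$ differ by an element of the Weyl group $W((R_{gu})_{gwg^{-1}})$. That group fixes $gC$ pointwise. Hence $We^{a_c}t=We^{a_{gc}}gt$.
\end{proof}

\section{Interpolation}

In the setting of either theorem, define
\[
\pi_s\colon T\q W\to T/W,\qquad[t,w]\mapsto W\cdot s^{h_c}\,t\quad(t\in C,\ c=(C,w)).
\]
Here $s>0$ in general, and $s\in\C^\times$ if the $h_c$ are algebraic. The last paragraph of \S4 shows that $\pi_s$ is well defined. On each sector it is a translation followed by the quotient map, so it is a finite morphism. At $s=1$ it is the natural projection.

For parameters, Theorem \ref{thm:par} shows that the parameter $\Phi$ of $\mu[t,w]$ satisfies
\[
\Phi(\Frob,T_s)=h_c(s)\,\varphi_t(\Frob)\,\gamma_0(T_s).
\]
Thus $\Phi$ has the same infinitesimal character as the cuspidal parameter $\pi_{\sqrt q}[t,w]$.

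For representations we have $\Sc\circ\mu=\pi_{\sqrt q}$. In particular, the number of inequivalent irreducible constituents of the representation parabolically induced from $t\in T$ is
\[
\bigl|\,\pi_{\sqrt q}^{-1}(Wt)\cap(T\q W)^\natural\,\bigr|.
\]
This extends the formula of \cite[\S5]{ABP} from the Iwahori component to all components.

\begin{prop}\label{prop:int}
For an inertial class $\fs$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The vectors $h_c$ constructed in the proof of Theorem \ref{thm:rep} lie in $X_*(\sT)$.
\item[\rm(b)] Some bijection satisfies {\rm(1)} and {\rm(2)} of Theorem \ref{thm:rep}, with all $h_c\in X_*(\sT)$.
\item[\rm(c)] $k_u(\alpha)\alpha^\vee\in(\log q)X_*(\sT)$ for all unitary $u$ and all $\alpha\in R_u$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (a) implies (b). Assume (b). To prove (c), we may take $\alpha$ simple in $R_u$. The algebra $\bH^\circ(\fa,\{\pm\alpha\},k_u)$ has a one-dimensional real tempered module, with $s_\alpha=-1$ and weight $\lambda=-k_u(\alpha)\alpha^\vee/2$. Induce it to $\bH_u$, as in Lemma \ref{lem:ind}, and apply (R3). We get a tempered representation with cuspidal support $We^\lambda u$. It equals $\mu[t,w]$ for some unitary $t$. So $\lambda$ is $W$-conjugate to some $\frac12(\log q)h_c$, which gives (c).

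Assume (c). For (a), it is enough to show that every weight $a$ of a real tempered $\bH^\circ$-module satisfies
\begin{equation}\label{eq:lattice}
2a\in\sum_{\alpha\in R}\Z\,k(\alpha)\alpha^\vee .
\end{equation}
Such a weight is conjugate to a residual point of a parabolic subsystem \cite{Op,OS}. So we may assume that $R$ is irreducible and that $a$ is residual. We use the classification of residual points in \cite{HO,OS}. Let $k_1$ and $k_2$ be the values of $k$ on the long and the short roots.
\begin{itemize}
\item If $R$ is simply laced, then $2a=k_1H$, where $H$ is the neutral element of an $\mathfrak{sl}_2$-triple. This element lies in the coroot lattice.
\item In type $B_n$ the coordinates of $a$ have the form $\pm(k_2+jk_1)$, with $j\in\Z$. The right side of \eqref{eq:lattice} contains $2k_1e_i$ and $2k_2e_i$. Type $C_n$ reduces to $B_n$ by rescaling roots and parameters, which leaves $k(\alpha)\alpha^\vee$ unchanged.
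\item In type $F_4$ we have $\alpha(a)\in\Z k_1+\Z k_2$ for all roots $\alpha$. The coroots of either length span a lattice containing twice the coweight lattice.
\item In type $G_2$, up to conjugacy, $a=k_1\omega_1+b\,\omega_2$, where $b$ is $k_2$, $k_2-k_1$ or $(k_2-k_1)/2$. Here $\omega_1,\omega_2$ are the coweights dual to the long and the short simple root. The coroots of the long roots span the coweight lattice, and $\omega_2$ is the coroot of a short root.
\end{itemize}
In each case \eqref{eq:lattice} follows.
\end{proof}

In the notation of \cite{S3}, $k_u(\alpha)$ is one of the numbers $\frac12(\lambda(\alpha)\pm\lambda^*(\alpha))\log q$, and $\lambda(\alpha)=\lambda^*(\alpha)$ unless $\alpha^\vee\in2X_*(\sT)$. So (c) holds whenever the labels $\lambda(\alpha),\lambda^*(\alpha)$ are integers, as Lusztig has conjectured. This is known in many cases, including the principal series of quasi-split groups \cite{S5}. It is also known for all components, if the group splits over a tame extension and $p$ does not divide the order of its absolute Weyl group \cite{Oh}.

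\section{Examples}

\textsc{Example 1.} \emph{The principal series of a split group.} Here $L$ is a maximal torus, and $\gamma_0$ and $\epsilon$ are trivial. By (P2) the twisting is trivial, so Theorem \ref{thm:par} applies to the whole of $T\q W$. The enhanced parameters are the Reeder parameters of \cite{ABP}, and
\[
\Phi(\Frob,Y)=t\,\gamma_c(Y),
\]
with $\gamma_c$ depending only on the sector. The centre and the residual characteristic are arbitrary.

\bigskip

\noindent\textsc{Example 2.} \emph{A split group for which the twisting is needed.} Let $q\ge5$ be odd. We construct a split group $\cG$ and a class $\fs$ such that no bijection $T\q W\to\Irr(\cG)^\fs$ satisfies (1) and (2) of Theorem \ref{thm:rep}. The plan is to turn multiplicity two in a restriction into a cocycle on an $R$-group. This is modelled on the example for an inner form of $\SL_{10}$ discussed in \cite{ABPS4}. For other instances of multiplicity two, see \cite{AP,Ka}.

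Let $\mathcal H$ be the group of $F$-points of the split adjoint group of type $D_4$, with split maximal torus $\mathbf S$. Let $Q\subset P$ be the root and weight lattices; note that $2P\subset Q$. Put
\[
\mathbf E=(\mathrm{Spin}_8\times\mathbf S_{\rm sc})/Z(\mathrm{Spin}_8),
\]
with the centre embedded diagonally. The map $\mathbf E(F)\to\mathcal H$ is surjective, because its kernel is the split torus $\mathbf S_{\rm sc}$.

For $\beta\in2P$, define $\lambda_\beta\colon\mathbf E\to\mathbb G_m$ by $\lambda_\beta[g,s]=\beta(s)$. If $\xi$ is a quadratic character of $F^\times$, then $\xi\circ\lambda_\beta$ descends to $\mathcal H$. It is trivial on the root subgroups, and it equals $\xi\circ\beta$ on $\mathbf S(F)$. Let $\xi_1$ be a ramified quadratic character, and let $\xi_2$ be the unramified one.

Let $\alpha_0,\alpha_1,\alpha_3,\alpha_4$ be the roots at the outer nodes of the affine Dynkin diagram. Let $K$ be the maximal parahoric subgroup with these simple roots. Its reductive quotient has type $A_1^4$, so there are four maps $p_i\colon K\to\PGL_2(\F_q)$. The group $N_{\mathcal H}(K)/K\cong P^\vee/Q^\vee$ permutes them simply transitively, up to inner automorphisms of $\PGL_2(\F_q)$.

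Let $y_i$ be the composite of $p_i$ with the quadratic character of $\PGL_2(\F_q)$. On $\mathbf S(\fo)$ we have $y_i=\xi_1\circ\alpha_i$. The $\alpha_i$ are distinct modulo $2Q$, so the $y_i$ are distinct.

Choose a cuspidal representation $\rho_0$ of $\PGL_2(\F_q)$ which remains irreducible on $\mathrm{PSL}_2(\F_q)$. The one attached to a faithful character of the nonsplit torus will do, as $q+1\ge6$. Put $\varrho=\bigotimes_i\rho_0\circ p_i$. This representation is invariant under $N_{\mathcal H}(K)$. It is irreducible on the common kernel of the $y_i$, so the four representations $\varrho y_i$ are inequivalent. Thus $\rho=\varrho y_1$ has stabilizer $K$ in $N_{\mathcal H}(K)$. By \cite[\S6]{MP}, the compactly induced representation
\[
\tau=\operatorname{c-Ind}_K^{\mathcal H}\rho
\]
is irreducible and supercuspidal.

Put $\beta_1=\alpha_1+\alpha_3\in2P$ and $\eta_1=\xi_1\circ\lambda_{\beta_1}$. Then $\eta_1|_K=y_1y_3$. Take $n\in N_{\mathcal H}(K)$ which exchanges the nodes $1$ and $3$. There is an invertible operator $B$ with
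\[
B\rho(n^{-1}kn)=\eta_1(k)\rho(k)B\qquad(k\in K).
\]
The pairing between $2P/2Q$ and $P^\vee/Q^\vee$ is perfect. So there is $\beta_2\in2P$ such that $\eta_2=\xi_2\circ\lambda_{\beta_2}$ satisfies $\eta_2(n)=-1$. Also $\eta_2|_K=1$.

Realize $\tau$ on functions with $f(kg)=\rho(k)f(g)$, and define
\[
(\iota_1f)(g)=\eta_1(g)Bf(n^{-1}g),\qquad(\iota_2f)(g)=\eta_2(g)f(g).
\]
These are invertible operators on the space of $\tau$, and
\begin{equation}\label{eq:anti}
\iota_j\tau(g)=\eta_j(g)\tau(g)\iota_j,\qquad\iota_1\iota_2=-\iota_2\iota_1 .
\end{equation}

Now let $\cG$ be the group of $F$-points of the split connected reductive group
\[
\{(g_1,g_2,e)\in\GL_2\times\GL_2\times\mathbf E:\ \det g_j=\lambda_{\beta_j}(e)\text{ for }j=1,2\}.
\]
Let $\cM$ be the Levi subgroup in which $g_1$ and $g_2$ are diagonal. It surjects onto $\mathbf E(F)$. Hence
\[
\sigma(g_1,g_2,e)=\xi_1((g_1)_{11})\,\xi_2((g_2)_{11})\,\tau(e)
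\]
is an irreducible unitary supercuspidal representation of $\cM$.

Let $I_j$ be the principal series representation of $\GL_2(F)$ induced from $\xi_j\otimes1$. There is an isomorphism $J_j\colon I_j\to I_j\otimes(\xi_j\circ\det)$. The representation $I(\sigma)$ of $\cG$ induced from $\sigma$ is the restriction of $I_1\otimes I_2\otimes\tau$. By \eqref{eq:anti} and the equations defining $\cG$, the operators
\[
J_1\otimes1\otimes\iota_1,\qquad1\otimes J_2\otimes\iota_2
\]
commute with $\cG$ and anticommute with each other.

The commuting algebra of $I(\sigma)$ is semisimple, of dimension $|\Gamma_\sigma|$ \cite{Si}. Moreover $|\Gamma_\sigma|\le|N_\cG(\cM)/\cM|=4$. Since this algebra is noncommutative, it is $M_2(\C)$. So $W_\sigma=\Gamma_\sigma\cong(\Z/2\Z)^2$ and $R_\sigma=\emptyset$, and $I(\sigma)$ is twice an irreducible representation.

By (R3), every tempered irreducible representation with cuspidal support in $We^\fa\sigma$ has cuspidal support $W\sigma$. There is therefore exactly one of them. A bijection from $T\q W$ satisfying (1) and (2) would produce four, from the four points $[\sigma,w]$. In particular $\natural_\sigma$ is nontrivial.

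\bigskip

\noindent\textsc{Example 3.} \emph{A principal series component with no continuous bijection.} Let $F$ be arbitrary. We construct a split group $\cG$ and a principal series class $\fs$, with trivial twisting, such that no bijection satisfying (1) and (2) of Theorem \ref{thm:rep} is continuous from the Zariski topology to the Jacobson topology.

Let $I$ be the set of the fifteen nonzero vectors $i=(i_1,\dots,i_4)\in\{0,1\}^4$. Let $\cG$ be the group of $F$-points of
\[
\Bigl\{(g_i)\in\GL_2^{\,I}:\ \prod_{i\in I}(\det g_i)^{i_j}=1\text{ for }j=1,\dots,4\Bigr\}.
\]
The exponent matrix contains a $4\times4$ identity matrix. So the vectors of determinants form a split torus $\mathbf D$, and the group is split and connected. Let $\xi$ be a ramified quadratic character of $F^\times$. Let $\sigma$ be the character $\prod_i\xi((g_i)_{11})$ of the diagonal torus.

An element $\varepsilon$ of the Weyl group $\F_2^I$ multiplies $\sigma$ by $\prod_i\xi(\det g_i)^{\varepsilon_i}$. This character is unramified exactly when $\varepsilon$ is zero in $X^*(\mathbf D)/2X^*(\mathbf D)$, and it is then trivial. The condition says that $\varepsilon=(\langle a,i\rangle)_{i\in I}$ for some $a\in\F_2^4$.

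Hence $W$ is the group $A=\F_2^4$, and it fixes $\sigma$. All fifteen nontrivial characters of $A$ occur in $\fa$. The composite of $\sigma$ with each coroot is ramified, so $\Sigma$ is empty. The block is therefore equivalent to the category of modules over $\mathcal O(T)\rtimes A$, compatibly with the centre $\mathcal O(T/A)$; see \cite{Ro} for odd $p$ and \cite{S6} for all $p$. Its irreducible objects are the pairs $(t,\psi)$ with $\psi\in\widehat{A_t}$, taken modulo $A$.

Suppose that $\mu$ is continuous and satisfies (1) and (2). By (R3), the tempered representations in this block have unitary cuspidal support. So every $h_c$ is zero, and $\mu$ is a bijection over $T/A$. Write $\mu[\sigma,a]=(\sigma,\beta_a)$, with $\beta_a\in\operatorname{Hom}(A,\F_2)$. We claim that
\begin{equation}\label{eq:restr}
B\to\widehat B,\quad a\mapsto\beta_a|_B,\quad\text{is bijective for every subgroup }B\subset A.
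\end{equation}

Let $S$ be the component of $T^B$ through $\sigma$. It is $A$-stable. An element outside $B$ acts nontrivially on the tangent space of $S$, since some character of $A/B$ is nontrivial on it. So some $t\in S$ has isotropy group exactly $B$.

The group $B$ is central in the quotient algebra $\mathcal O(S)\rtimes A$. Hence the irreducible modules above $S/A$ form a finite disjoint union of closed sets $X_\psi$, for $\psi\in\widehat B$, where $B$ acts by $\psi$ on the members of $X_\psi$. For $a\in B$, the continuous map $t'\mapsto\mu[t',a]$ sends the irreducible variety $S$ into a single $X_\psi$. Evaluating at $\sigma$ shows that $\psi=\beta_a|_B$. Above $t$, the extended quotient has the points $[t,a]$ with $a\in B$, and each $X_\psi$ has exactly one point. Since $\mu$ is bijective on this fibre, \eqref{eq:restr} follows.

Subtracting $\beta_0$ from every $\beta_a$ preserves \eqref{eq:restr}, so we may assume that $\beta_0=0$. Taking $B=\langle a\rangle$ gives $\beta_a(a)=1$ for $a\ne0$. Now let $a,a'$ be distinct and nonzero, and take $B=\langle a,a'\rangle$.
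\begin{itemize}
\item If $\beta_a(a')=\beta_{a'}(a)=1$, then $\beta_a$ and $\beta_{a'}$ agree on $B$. This contradicts \eqref{eq:restr}.
\item If $\beta_a(a')=\beta_{a'}(a)=0$, then \eqref{eq:restr} forces $\beta_{a+a'}$ to take the value $1$ at both $a$ and $a'$. It then vanishes at $a+a'$, which is impossible.
\end{itemize}
Therefore the $15\times15$ matrix $X=(\beta_a(a'))_{a,a'\ne0}$ over $\F_2$ satisfies
\[
X+X^{\rm t}=\mathbf J+\mathbf 1,
\]
where $\mathbf J$ is the matrix of ones and $\mathbf 1$ is the identity matrix. The rows of $X$ are linear functions on $A$, so the left side has rank at most $8$. The right side has rank at least $14$. This is a contradiction. The last step is the rank argument familiar from the theory of skew Hadamard matrices.

Thus Properties 1, 3 and 5 of the conjecture in \cite{ABPS1} are incompatible. In general, assertions of continuity for such bijections, including those for extended affine Hecke algebras, require a coarser topology on the target. Our $\mu$ is continuous for the topology pulled back from $T/W$, since $\Sc\circ\mu$ is a morphism. The centre of $\cG$ in this example is disconnected, and we leave open whether Jacobson continuity can always be achieved under the hypotheses of \cite{ABP}.

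\end{document}
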